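# A Short Proof of the Rate Region for Multiple Access Channel Simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two encoders describe their sources over noiseless links to a decoder, which has side information and must imitate a given memoryless channel. Kurri, Ramachandran, Pillai and Prabhakaran characterized the trade-off between the two link rates and one shared randomness rate when the sources are conditionally independent given the side information. We give a short, self-contained proof of their theorem, including its cardinality bounds. Achievability uses rejection sampling with seeds drawn from short lists. The converse fixes the side information at all times but one, which turns a block code into a single-letter scheme. The cardinality bounds follow by passing to the vertices of a polytope. We also give a short proof that randomness shared between the encoders can lower the communication rates.

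## I. Introduction

How many bits must two separated observers send so that a third party can imitate a noisy channel acting on both observations? For one observer with unlimited shared randomness, Bennett et al. [2] showed that the answer is the mutual information. Cuff [3] and Bennett et al. [4] found the trade-off with limited shared randomness, and Yassaee et al. [5] allowed side information at the decoder.

With two observers, exact answers generally need an assumption on the sources. Conditional independence given the side information suffices for lossy compression (Gastpar [6]) and for deterministic function computation (Sefidgaran and Tchamkerten [7]). For channel simulation, inner bounds were obtained by Haddadpour et al. [8] and Atif et al. [9]. Kurri et al. [1, Theorem 3] determined the rate region under conditional independence, with one shared randomness rate unconstrained. They used it to show that randomness known only to the encoders can save communication. That theorem is the subject of this paper.

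The achievability proof in [1] combines the output statistics of random binning [10], the Slepian–Wolf theorem and Fourier–Motzkin elimination. The converse verifies four Markov chains by mutual information expansions, and then uses truncation and the perturbation method [11] to bound the alphabets. Ramachandran et al. [12] use the binning and perturbation methods again for noisy links. The proof closest to ours is that of Nema et al. [13], who run rejection sampling on each link. They treat independent sources without side information, with both shared randomness rates unlimited, and they also bound the alphabets by perturbation.

**Main Contributions.** We prove [1, Theorem 3] in full. The only outside inputs are textbook facts about entropy, total variation and convex sets, and the law of large numbers.

- In the achievability proof, the encoders generate their auxiliary sequences with exactly the desired law, so the links can be analyzed separately. One likelihood-ratio identity, (9), then gives the shared randomness rate. There are no auxiliary rates to eliminate.
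- In the converse, each auxiliary variable is just a message together with its shared randomness. The required factorization is read off from the code. This also repairs a step in [1] (Remark 1).
- One fact about vertices of polytopes gives all three cardinality bounds. Treating the simulation error as a fourth cost reduces the limit of vanishing error to compactness.
- A short support argument determines both rate regions in the example of [1], without a separate outer bound for encoder shared randomness (Proposition 1).

The individual tools are known, and our contribution is the way they are combined. Lemma 1 is a one-message form of the sampling protocol of Braverman and Rao [14]; see also [15], [16]. Lemma 2 is the one-shot soft covering lemma [17], [18], [3]. Restricting shared randomness to a sampled list is Newman's idea [19], and using communication to supply shared randomness is standard [4], [5]. Wagner and Anantharam [20] condition on the side information at other times in a rate-distortion converse. Reweighting an auxiliary variable underlies [11], and Jana [21] sharpens alphabet bounds by passing to extreme points.

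Section II fixes the model and Section III states the theorem. Section IV treats the example. Section V proves the theorem, with one lemma deferred to the Appendix.

## II. System Model

All alphabets are finite, rates are nonnegative, and logarithms are to base 2. We write $[1:a]=\{1,\dots,\lfloor a\rfloor\}$ and
$$\|p-p'\|=\tfrac12\sum_b|p(b)-p'(b)|=\sum_b\big(p'(b)-p(b)\big)^+ .$$
Boldface denotes a block of length $n$, and the subscript $\sim i$ omits time $i$.

Fix a target p.m.f. $q=q_{X_1X_2ZY}$ with $n$-fold product $q^{(n)}$, and put
$$V=(X_1,X_2,Z),\qquad D=(V,Y),\qquad N=|\mathcal X_1||\mathcal X_2||\mathcal Z||\mathcal Y|.$$
The block $\mathbf V$ is i.i.d. with law $q_V$. Encoder $j\in\{1,2\}$ sees $\mathbf X_j$, and the decoder sees $\mathbf Z$. Encoder $j$ and the decoder share $S_j$, uniform on $[1:2^{nR_{0j}}]$. The variables $S_1,S_2,\mathbf V$ are independent.

**Definition 1.** A *code* consists of randomized encoders $p(m_j|s_j,\mathbf x_j)$ with $m_j\in[1:2^{nR_j}]$ and a randomized decoder $p(\mathbf y|m_1,m_2,s_1,s_2,\mathbf z)$. Its *error* is $\|p^{\rm ind}-q^{(n)}\|$, where $p^{\rm ind}$ is the law of $\mathbf D$ under the code.

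**Definition 2.** A tuple $(R_1,R_2,R_{01},R_{02})$ is *achievable* if there are codes with these rates whose error tends to zero as $n\to\infty$. The *rate region* $\mathcal R$ consists of the triples $(R_1,R_2,R_{01})$ that, together with some finite $R_{02}$, lie in the closure of the achievable tuples.

In [1] this region is denoted $\mathcal R^{\text{NO-}S_0}_{\text{MAC-coord, UL-}S_2}$. In Section IV only, we also consider giving both encoders a further independent uniform variable $S_0$, which the decoder does not see.

## III. Rate Region for Conditionally Independent Sources

**Theorem 1** (Rate Region [1, Theorem 3]). *Suppose that $I(X_1;X_2|Z)=0$. Then $(R_1,R_2,R_{01})\in\mathcal R$ if and only if*
$$
\begin{aligned}
R_1&\ge I(U_1;X_1|Z,T),\\
R_2&\ge I(U_2;X_2|Z,T),\\
R_1+R_{01}&\ge I(U_1;X_1,Y|X_2,Z,T)
\end{aligned}\tag{1}
$$
*for some p.m.f.*
$$p(t)\,q(x_1,x_2,z)\,p(u_1|x_1,t)\,p(u_2|x_2,t)\,p(y|u_1,u_2,z,t)\tag{2}$$
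*with $p_{D|T=t}=q$ for every $t$ and*
$$|\mathcal U_1|\le N,\qquad |\mathcal U_2|\le|\mathcal U_1|N,\qquad |\mathcal T|\le3.\tag{3}$$

Under (2) and the hypothesis, both $I(U_1;X_2|Z,T)$ and $I(U_1;X_2|X_1,Z,T)$ vanish. The chain rule therefore gives
$$
\begin{aligned}
I(U_1;X_1,Y|X_2,Z,T)&=I(U_1;D|Z,T)\\
&=I(U_1;X_1|Z,T)+I(U_1;Y|V,T).
\end{aligned}\tag{4}
$$
The last line describes our code. Its first term pays for conveying $\mathbf U_1$ once a random seed is shared. Its second term pays for choosing the seed, and either $S_1$ or the first link can cover that cost. The proof is in Sections V-A and V-B.

**Remark 1.** The converse in the arXiv version of [1] (proof of Lemma 4 there) takes
$$U_{1i}=(M_1,S_1,X_{1,i+1}^n,Z^{i-1}),\qquad U_{2i}=(M_2,S_2,X_{2,i+1}^n),$$
and asserts the Markov chain $U_{2i}\to X_{2i}\to(U_{1i},X_{1i},Z_i)$. For these variables, however, $I(U_{1i};U_{2i}|X_{2i})\ge(n-i)I(X_1;X_2)$. The chain thus fails for $i<n$ when the sources are dependent, for instance when $X_1=X_2=Z$ is a fair bit. Section V-B avoids this step, so the theorem holds as stated.

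## IV. Randomness Shared by the Encoders Can Lower the Sum Rate

The following example is from [1]. A rate-distortion version appears in [20, Section 3.1].

**Example 1.** Let $Z$ be constant, and let $X_j=(X_j[1],X_j[2])$, $j=1,2$, consist of four independent fair bits. The target output is $Y=(X_1[J],X_2[J])$, where $J$ is uniform on $\{1,2\}$ and independent of the sources.

**Proposition 1** ([1, Proposition 1 and Section V-A]). *In Example 1, let the shared randomness rates be unconstrained.*

*(a) Without $S_0$, the communication rate region is $\{R_1\ge1,\ R_2\ge1,\ R_1+R_2\ge3\}$.*

*(b) With $S_0$, it is $\{R_1\ge1,\ R_2\ge1\}$.*

*Proof.* (a) In Theorem 1, the choice $U_1=X_1$, $U_2=(J,X_2[J])$ gives the pair $(2,1)$. Symmetry and time sharing give the rest of the region.

For the converse, fix a value of $T$ in (2). Let the random set $A_j\subseteq\{0,1\}^2$ be the support of $X_j$ given $U_j$. The pairs $(U_1,X_1)$ and $(U_2,X_2)$ are independent, so every possible $A_1$ occurs together with every possible $A_2$. Given $(U_1,U_2,Y)$, the support of $(X_1,X_2)$ is $A_1\times A_2$. Hence, almost surely, each $(x_1,x_2)\in A_1\times A_2$ satisfies $Y=(x_1[k],x_2[k])$ for some $k$.

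Suppose that bit $k$ varies on $A_1$. Choose $x_1\in A_1$ with $x_1[k]$ different from the first bit of $Y$. Then
$$Y=(x_1[3-k],\,x_2[3-k])\quad\text{for all }x_2\in A_2.\tag{5}$$
In particular, bit $3-k$ is constant on $A_2$ and equals the second bit of $Y$. The corresponding statement holds with the encoders exchanged.

If both bits varied on some possible $A_1$, then (5) would force $X_2[1]=X_2[2]$ almost surely, which is false. So at most one bit varies on $A_1$, and likewise on $A_2$. Thus $|A_j|\le2$, and with $\alpha_j=\Pr(|A_j|=1)$,
$$I(U_j;X_j)\ge 2-\mathbb E\log|A_j|=1+\alpha_j .$$

It remains to show that $\alpha_1+\alpha_2\ge1$. We may assume $\alpha_1,\alpha_2<1$, so that two-element sets occur on both sides. By (5), the same bit varies on all of them, say bit 2. Again by (5), $Y=(X_1[1],X_2[1])$ whenever $|A_1|=2$ or $|A_2|=2$. Therefore
$$1-\alpha_1\alpha_2\le\Pr\big(Y=(X_1[1],X_2[1])\big)=\tfrac12+\tfrac12\cdot\tfrac14=\tfrac58 ,$$
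and $\alpha_1+\alpha_2\ge2\sqrt{3/8}>1$. Averaging over $T$ proves (a).

(b) If $S_0=\mathbf J$, each encoder sends its selected bits, which achieves $(1,1)$. Conversely, take any code that uses $S_0$. Make $S_0$ part of $S_1$, send $\mathbf X_2$ uncoded, and let the decoder run the old second encoder. The new code has the same error, no encoder shared randomness, and link rates $(R_1,2)$. Part (a) gives $R_1\ge1$, and symmetry gives $R_2\ge1$. ∎

## V. Proofs

### A. Achievability Proof of Theorem 1

We use two one-shot lemmas. The first simulates a channel from an unlimited random seed.

**Lemma 1.** *Let $p(x,z)p(u|x)$ be a p.m.f., let $K$ be a positive integer, and let $\gamma>0$. There are a seed $\Omega$, independent of $(X,Z)\sim p(x,z)$, and deterministic maps*
$$U=f(\Omega,X),\qquad M=g(\Omega,X)\in[1:K],\qquad \hat U=h(\Omega,M,Z)$$
*such that $f(\Omega,x)\sim p(\cdot|x)$ for every $x$, and*
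$$\Pr(\hat U\ne U)\le\Pr\big(p(U|X)>\gamma\,p(U|Z)\big)+\gamma/K .$$

*Proof.* Let $\Omega$ be a sequence of independent trials $(\tilde U_k,\Theta_k,\tilde M_k)$, $k\ge1$, each uniform on $\mathcal U\times[0,1]\times[1:K]$. The encoder finds the first index $\kappa$ with $\Theta_\kappa\le p(\tilde U_\kappa|X)$ and sets $(U,M)=(\tilde U_\kappa,\tilde M_\kappa)$. The decoder outputs $\tilde U_k$ for the first $k$ that passes the test
$$\tilde M_k=M\quad\text{and}\quad\Theta_k\le\gamma\,p(\tilde U_k|Z).$$
Both searches terminate almost surely.

Condition on $(X,Z)=(x,z)$. A trial meets the encoder's condition and has value $u$ with probability $p(u|x)/|\mathcal U|$. Hence $U\sim p(\cdot|x)$ and $\mathbb E\kappa=|\mathcal U|$.

If $p(U|x)\le\gamma p(U|z)$, then $\kappa$ passes the decoder's test, so an error requires an earlier index to pass. The labels $\tilde M_k$ are independent of the other components of the trials, and $\{\kappa\ge k\}$ depends only on the first $k-1$ trials. Thus
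$$
\Pr(k<\kappa,\ k\text{ passes})
=\frac1K\Pr\big(k<\kappa,\ \Theta_k\le\gamma p(\tilde U_k|z)\big)
\le\frac{\gamma\,\Pr(\kappa\ge k)}{K|\mathcal U|}.
$$
The sum over $k$ is at most $\gamma/K$. ∎

The second lemma bounds the number of seeds that need to be kept.

**Lemma 2.** *Let $B$ take finitely many values, with conditional p.m.f. $P_\Omega$ given $\Omega$ and marginal $Q=\mathbb EP_\Omega$. For independent copies $\Omega^1,\dots,\Omega^L$ of $\Omega$ and any $\gamma>0$,*
$$\mathbb E\Big\|\frac1L\sum_{l}P_{\Omega^l}-Q\Big\|\le\Pr\big(P_\Omega(B)>\gamma\,Q(B)\big)+\sqrt{\gamma/L}.$$

*Proof.* Put $F_l(b)=P_{\Omega^l}(b)\,\mathbf 1\{P_{\Omega^l}(b)\le\gamma Q(b)\}$, and let $\bar F$ be the average of the $F_l$. The distance in the statement is at most
$$\sum_b\big(Q(b)-\bar F(b)\big)^+\le\sum_b\big(Q(b)-\mathbb EF_1(b)\big)+\sum_b\big|\bar F(b)-\mathbb EF_1(b)\big| .$$
The first sum on the right is the stated probability. Since $\mathbb EF_1(b)^2\le\gamma Q(b)^2$, the standard deviation of $\bar F(b)$ is at most $Q(b)\sqrt{\gamma/L}$. So the second sum has mean at most $\sqrt{\gamma/L}$. ∎

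Now fix rates and a p.m.f. as in Theorem 1, and let $\delta>0$. Put
$$a_j=I(U_j;X_j|Z,T),\qquad \beta=I(U_1;Y|V,T).$$
By (4), the constraints (1) read
$$R_1\ge a_1,\qquad R_2\ge a_2,\qquad R_{01}+(R_1-a_1)\ge\beta.\tag{6}$$

Choose a deterministic sequence $t_1,t_2,\dots$ with limiting frequencies $p(t)$. On blocks, let $p$ denote the product law $\prod_ip(\cdot|t_i)$. Under this law $\mathbf D\sim q^{(n)}$, and the law of large numbers gives, in probability,
$$\frac1n\log\frac{p(\mathbf U_j|\mathbf X_j)}{p(\mathbf U_j|\mathbf Z)}\to a_j,\qquad\frac1n\log\frac{p(\mathbf Y|\mathbf U_1,\mathbf V)}{p(\mathbf Y|\mathbf V)}\to\beta.\tag{7}$$

**Step 1: Unlimited seeds.** Apply Lemma 1 to $p(\mathbf u_j|\mathbf x_j)$ on each link, with independent seeds $\Omega_1,\Omega_2$ and with
$$\gamma=2^{n(a_j+\delta)},\qquad K=\lfloor2^{n(a_j+2\delta)}\rfloor .$$
Encoder $j$ obtains $\mathbf U_j=f_j(\Omega_j,\mathbf X_j)$. The decoder draws its output from $p(\cdot|\hat{\mathbf U}_1,\hat{\mathbf U}_2,\mathbf Z)$.

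For the analysis, let $\mathbf Y$ be an ideal output drawn from $p(\cdot|\mathbf U_1,\mathbf U_2,\mathbf Z)$. Then $(\mathbf V,\mathbf U_1,\mathbf U_2,\mathbf Y)$ has exactly the law $p$. For fixed seeds, let $P_{\omega_1,\omega_2}$ be the law of the ideal pair $\mathbf D=(\mathbf V,\mathbf Y)$, and let $e(\omega_1,\omega_2)$ be the probability that $\hat{\mathbf U}_j\ne\mathbf U_j$ for some $j$. The actual and ideal outputs can be coupled to agree when both estimates are right. So the actual law is within $e(\omega_1,\omega_2)$ of $P_{\omega_1,\omega_2}$. By Lemma 1 and (7),
$$\mathbb E\,e(\Omega_1,\Omega_2)\to0.\tag{8}$$

Average over the second seed alone. Writing $\mathbf u_1=f_1(\omega_1,\mathbf x_1)$, we get
$$
\begin{aligned}
P_{\omega_1}(\mathbf v,\mathbf y):=\mathbb EP_{\omega_1,\Omega_2}(\mathbf v,\mathbf y)
&=p(\mathbf v)\sum_{\mathbf u_2}p(\mathbf u_2|\mathbf x_2)\,p(\mathbf y|\mathbf u_1,\mathbf u_2,\mathbf z)\\
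&=p(\mathbf v)\,p(\mathbf y|\mathbf u_1,\mathbf v).
\end{aligned}
$$
We have $\mathbb EP_{\Omega_1}=q^{(n)}$ and, almost surely,
$$\frac{P_{\Omega_1}(\mathbf D)}{q^{(n)}(\mathbf D)}=\frac{p(\mathbf Y|\mathbf U_1,\mathbf V)}{p(\mathbf Y|\mathbf V)}.\tag{9}$$

**Step 2: Finite lists of seeds.** Encoder 1 privately draws $G$, uniform on $[1:2^{n(R_1-a_1+2\delta)}]$, and appends it to its message. The decoder then knows the pair $(S_1,G)$. By (6), this pair is uniform on $L_1\ge\frac14 2^{n(\beta+2\delta)}$ values. Set $R_{02}=\log(2N^2)$, so that $S_2$ takes $L_2=(2N^2)^n$ values.

For each $j$, independently draw a list of $L_j$ independent copies of $\Omega_j$. Run Step 1 with the seeds indexed by $(S_1,G)$ and $S_2$. For fixed lists, this is a code with rates $(R_1+4\delta,R_2+2\delta,R_{01},R_{02})$.

Let $\bar e$ and $\bar P$ be the averages of $e(\omega_1,\omega_2)$ and $P_{\omega_1,\omega_2}$ over both lists. Let $\bar P_1$ be the average of $P_{\omega_1}$ over the first list. Then
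$$\|p^{\rm ind}-q^{(n)}\|\le\bar e+\|\bar P-\bar P_1\|+\|\bar P_1-q^{(n)}\| .$$
Each term has vanishing mean over the choice of lists.

- For the first term, this is (8).
- Given the first list, each of the $N^n$ entries of $\bar P$ averages $L_2$ independent $[0,1]$-valued variables. Their mean is the corresponding entry of $\bar P_1$. So the second term has mean at most $N^n/\sqrt{L_2}=2^{-n/2}$.
- For the third term, apply Lemma 2 with $\Omega=\Omega_1$, $B=\mathbf D$ and $\gamma=2^{n(\beta+\delta)}$. The probability in the lemma vanishes by (9) and (7), and $\gamma/L_1\to0$.

Hence some sequence of fixed lists has vanishing error. Since $R_{02}$ does not depend on $\delta$, letting $\delta\to0$ gives $(R_1,R_2,R_{01})\in\mathcal R$. ∎

### B. Converse Proof of Theorem 1

We use the following standard fact from linear programming.

**Fact 1.** *A nonempty bounded set of the form $\{\lambda\in\mathbb R^k:\lambda\ge0,\ A\lambda=b\}$, where $A$ has $m$ rows, is the convex hull of its vertices. Each vertex has at most $m$ nonzero coordinates.*

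A *scheme* is a p.m.f.
$$\pi=q(x_1,x_2,z)\,\pi(u_1|x_1)\,\pi(u_2|x_2)\,\pi(y|u_1,u_2,z)$$
with finite auxiliary alphabets. Its marginal $\pi_D$ need not equal $q$. Its *cost* $c(\pi)\in\mathbb R^4$ has coordinates
$$
\begin{aligned}
c_j(\pi)&=H_q(X_j|Z)-H_\pi(X_j|U_j,Z),\qquad j=1,2,\\
c_3(\pi)&=H_q(D|Z)-H_\pi(D|U_1,Z),\\
c_4(\pi)&=\|\pi_D-q\|.
\end{aligned}
$$
When $c_4(\pi)=0$, the first three coordinates are the right sides of (1) with $T$ constant, by (4).

Call a scheme *small* if $|\mathcal U_1|\le N$ and $|\mathcal U_2|\le|\mathcal U_1|N$. Let $\mathcal C$ be the convex hull of the costs of small schemes. There are finitely many choices of alphabet sizes, and for each choice the cost is continuous on a compact set of channels. Hence $\mathcal C\subset\mathbb R^4$ is compact. The next lemma is proved in the Appendix.

**Lemma 3.** *The cost of every scheme lies in $\mathcal C$.*

**Step 1: A code gives a point of $\mathcal C$.** Take a code of length $n$ and error $\epsilon$, and set $U_j=(M_j,S_j)$. The joint law of $(\mathbf V,U_1,U_2,\mathbf Y)$ is
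$$q^{(n)}(\mathbf v)\,p(u_1|\mathbf x_1)\,p(u_2|\mathbf x_2)\,p(\mathbf y|u_1,u_2,\mathbf z).$$
Fix a time $i$ and condition on $Z_{\sim i}=z_{\sim i}$. Because $I(X_1;X_2|Z)=0$, the variables $V_i$, $X_{1,\sim i}$ and $X_{2,\sim i}$ are now independent, and $V_i\sim q_V$. The sums over $x_{1,\sim i}$ and $x_{2,\sim i}$ therefore separate. So the conditional law of $(D_i,U_1,U_2)$ is a scheme $\pi_{i,z_{\sim i}}$, with channels
$$
\begin{aligned}
\pi(u_j|x_{ji})&=\sum_{x_{j,\sim i}}p(u_j|\mathbf x_j)\prod_{k\ne i}q(x_{jk}|z_k),\\
\pi(y_i|u_1,u_2,z_i)&=p(y_i|u_1,u_2,\mathbf z).
\end{aligned}
$$
By Lemma 3 and convexity,
$$\bar c:=\frac1n\sum_{i=1}^n\mathbb E\,c(\pi_{i,Z_{\sim i}})\in\mathcal C .$$

**Step 2: Bounding the coordinates.** For $j=1,2$, subadditivity of entropy and the independence of $S_j$ and $\mathbf V$ give
$$
\begin{aligned}
n\bar c_j&=H(\mathbf X_j|\mathbf Z)-\sum_iH(X_{ji}|U_j,\mathbf Z)\\
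&\le I(U_j;\mathbf X_j|\mathbf Z)=I(M_j;\mathbf X_j|S_j,\mathbf Z)\le nR_j .
\end{aligned}
$$
Since $\mathbf Z$ is part of $\mathbf D$ and is exactly i.i.d., subadditivity also gives
$$
\begin{aligned}
n\bar c_3&\le nH_q(D|Z)-H(\mathbf D|U_1,\mathbf Z)\\
&=\big[nH_q(D)-H(\mathbf D)\big]+I(U_1;\mathbf D|\mathbf Z).
\end{aligned}
$$
The last term is at most $H(U_1)\le n(R_1+R_{01})$. To bound the bracket, couple $\mathbf D$ with $\mathbf D'\sim q^{(n)}$ so that they differ with probability $\epsilon$. The bracket is then at most $H(\mathbf D'|\mathbf D)\le1+n\epsilon\log N$, by Fano's inequality.

Finally, $Z_{\sim i}$ has the same law under the code as under $q^{(n)}$. Since taking marginals does not increase total variation,
$$\mathbb E\,c_4(\pi_{i,Z_{\sim i}})=\big\|p^{\rm ind}_{D_i,Z_{\sim i}}-q^{(n)}_{D_i,Z_{\sim i}}\big\|\le\epsilon .$$
Thus, coordinatewise,
$$\bar c\le\big(R_1,\ R_2,\ R_1+R_{01}+\epsilon\log N+1/n,\ \epsilon\big).\tag{10}$$

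**Step 3: Passing to the limit.** Let $(R_1,R_2,R_{01})\in\mathcal R$. There are codes with $n\to\infty$, $\epsilon\to0$ and rates converging to this triple. By (10) and compactness, $\mathcal C$ contains a point
$$c^*\le(R_1,R_2,R_1+R_{01},0).$$
Write $c^*$ as a finite convex combination, with positive weights, of the costs of small schemes $\pi_t$. Since $c_4\ge0$, every $\pi_t$ has $D$-marginal exactly $q$.

Consider the weight vectors $\nu\ge0$ satisfying the three equations
$$\sum_t\nu_t=1,\qquad\sum_t\nu_tc_1(\pi_t)=c_1^*,\qquad\sum_t\nu_tc_2(\pi_t)=c_2^* .$$
The original weights are among them. By Fact 1, some vertex $\nu$ has $\sum_t\nu_tc_3(\pi_t)\le c_3^*$, and it has at most three nonzero entries. Keep these values of $t$, and set $p(t)=\nu_t$ and $p(\cdot|t)=\pi_t$. For each $j$, embed the alphabets of $U_j$ in the largest of them. This p.m.f. satisfies (1), (2) and (3), and $p_{D|T=t}=q$ for every $t$. ∎

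## Appendix: Proof of Lemma 3

Fix a scheme $\pi$ and $j\in\{1,2\}$. Let $B=D$ if $j=1$, and let $B=(U_1,D)$ if $j=2$. Discard the values of $U_j$ that have probability zero. Let $\Lambda$ be the set of vectors $\lambda\ge0$ on $\mathcal U_j$ such that
$$\sum_{u_j}\lambda(u_j)\,\pi(b|u_j)=\pi(b)\quad\text{for all }b\in\mathcal B .$$
Summing over $b$ shows that each such $\lambda$ is a p.m.f., so $\Lambda$ is bounded. It contains $\pi_{U_j}$.

For $\lambda\in\Lambda$, let $\pi^\lambda$ be $\pi$ multiplied by $\lambda(u_j)/\pi(u_j)$. This changes the law of $U_j$ to $\lambda$, while preserving the law of $B$ and all conditional laws given $U_j$. Absorb the multiplier into the channel $\pi(u_j|x_j)$. Its rows still sum to one whenever $q(x_j)>0$, because the law of $X_j$, a component of $B$, is preserved. The other rows play no role. Thus $\pi^\lambda$ is a scheme, and its other two channels are those of $\pi$.

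The cost $c(\pi^\lambda)$ is affine in $\lambda$. Indeed, any entropy conditioned on $U_j$ is the $\lambda$-average of fixed entropies conditioned on $U_j=u_j$. This covers $c_1,c_3$ when $j=1$, and $c_2$ when $j=2$. The remaining coordinates are constant:

- For $j=1$, the coordinate $c_2$ depends only on the channel $\pi(u_2|x_2)$, and $c_4$ only on the law of $D$.
- For $j=2$, the coordinates $c_1,c_3,c_4$ depend only on the law of $(U_1,D)$.

By Fact 1, $c(\pi)$ is a convex combination of costs of schemes in which $U_j$ takes at most $|\mathcal B|$ values and the other auxiliary alphabet is unchanged. Apply this with $j=1$ to obtain $|\mathcal U_1|\le N$. Then apply it with $j=2$ to each resulting scheme to obtain $|\mathcal U_2|\le|\mathcal U_1|N$. ∎
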